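\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{fact}{Fact}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IntAut}{IntAut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\oneAut}{1\text{-}\!\Aut}
\newcommand{\oAut}{o\text{-}\!\Aut}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
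\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Derivations and automorphisms of Noetherian series\\ beyond the contracting case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra showed that the exponential series matches the contracting strongly linear derivations of an algebra of Noetherian series with its strongly linear $1$-automorphisms. We extend this correspondence to a larger class of derivations, which over $\R$ and $\C$ are exactly those that generate a flow. On a Hahn field over an ordered exponential field, we obtain a canonical bijection between all non-expanding strongly linear derivations and all order preserving internal strongly linear automorphisms. We also show that two further extensions are impossible. The ``left correspondence'' asked for by these authors does not exist, and without strong linearity the group of $1$-automorphisms is not divisible once the value group is non-archimedean.
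\end{abstract}

\section*{Introduction}

Consider three derivations of the field $\R(\!(t)\!)$ of Laurent series. The derivation $t^2\frac{d}{dt}$ raises valuations, so its exponential series is a formal sum. The derivation $(t+t^2)\frac{d}{dt}$ does not, but it still generates a one-parameter group of automorphisms, namely
\begin{equation}\label{eq:intro}
t\longmapsto \frac{e^c\,t}{1-(e^c-1)t}\qquad (c\in\R).
\end{equation}
The derivation $\frac{d}{dt}$ generates no such group.

For generalised power series over a field $k$ of characteristic $0$, derivations of the first kind were treated by Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra \cite[Theorem~3.13]{BKKPS}. For every algebra $\A=k(\!(M)\!)$ of Noetherian series, they prove that $\partial\mapsto\sum_n\partial^n/n!$ is a bijection from the contracting strongly linear derivations onto the group $\oneAut^+(\A)$ of strongly linear $1$-automorphisms. When $\A$ is a Hahn field $k(\!(G)\!)$, this group is one of three factors of the group of strongly linear valuation preserving automorphisms \cite{KS}. The other two consist of the characters of $G$ and of the order preserving automorphisms of $G$. The appendix of \cite{BKKPS} asks for a full correspondence. It matches the characters with the diagonal derivations separately, and leaves the last factor open. Treating two factors separately gives a bijection, but not an exponential: it does not send the multiples of $(t+t^2)\frac{d}{dt}$ to a one-parameter group.

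Since then, Bagayoko \cite{Bag} has turned the contracting theory into an equivalence of categories of formally nilpotent objects. Kaplan, Krapp and Serra \cite{KKS} applied it to the surreal numbers, where they also construct a $1$-automorphism that is not strongly linear. Aschenbrenner, van den Dries and van der Hoeven \cite{ADH} determined the strongly linear automorphisms of the differential field of transseries. Non-contracting derivations have been integrated in particular algebras: classically in polynomial rings \cite{vdE} and in $\C[\![x_1,\dots,x_d]\!]$ (see \cite{IY,Rib}), and for power-log transseries in one variable by Marde\v{s}i\'c, Resman, Rolin and \v{Z}upanovi\'c \cite{MRRZ}. The last of these is the closest precursor of our Theorem~\ref{th:hahn}.

Our aim is to find the exact range of the correspondence. In Section~\ref{sec:tame} we call a strongly linear map \emph{tame} if its iterates satisfy a common support condition (Definition~\ref{def:tame}), and we build a functional calculus for such maps. Every non-expanding map is tame (Proposition~\ref{prop:nonexp}).

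In Section~\ref{sec:der} we fix an additive subgroup $\Lambda$ of $k$ and an injective morphism $e\colon\Lambda\to k^\times$. Our first main result (Theorem~\ref{th:main}) is a bijection $\Exp$ from the tame derivations with spectrum in $\Lambda$ onto the tame automorphisms with spectrum in $e(\Lambda)$. It holds for every $M$, and the bijection of \cite{BKKPS} is contained in the case $\Lambda=\{0\}$. Our second main result (Theorem~\ref{th:flows}) shows that tameness cannot be weakened: over $\R$ or $\C$, every weakly continuous one-parameter group of strongly linear automorphisms is generated by a unique tame derivation, and conversely. On non-expanding derivations we characterise $\Exp$ by three natural properties, and we determine its image even when $e$ is not injective (Theorem~\ref{th:nonexp}).

Section~\ref{sec:hahn} concerns Hahn fields. There, tame means non-expanding, and $\Exp$ integrates the first two factors together (Theorem~\ref{th:hahn}). The question of \cite{BKKPS} on the remaining factor has a negative answer (Theorem~\ref{th:left}). It is then natural to ask whether strong linearity can be dropped. Our third main result (Theorem~\ref{th:noroot}) says that it cannot: if $G$ is non-archimedean, then some $1$-automorphism has no square root, and so it is not the exponential of a derivation for any reasonable definition of the exponential. We do not decide whether this also happens when $G$ is a dense subgroup of $\R$.

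\subsection*{Conventions and notations}

\textbf{The field $k$ has characteristic $0$ throughout.} Derivations and automorphisms are $k$-linear, and $0\in\N$.

Let $(\Omega,<)$ be a partially ordered set. A sequence $(p_i)$ in $\Omega$ is \textbf{bad} if $p_i\not\leqslant p_j$ whenever $i<j$. A subset is \textbf{Noetherian} if it contains no bad sequence. We write $V$ for the space of maps $\Omega\to k$ with Noetherian support, and $\one_q$ for the indicator of $q\in\Omega$. A family in $V$ is \textbf{summable} if the union of the supports is Noetherian and each $p\in\Omega$ lies in only finitely many of them. A linear map is \textbf{strongly linear} if it preserves summable families and their sums. A strongly linear map $\nu\colon V\to V$ is \textbf{contracting} if $\supp\nu(\one_q)>q$ for all $q$. We use the following consequence of \cite[Theorem~3.11]{BKKPS}, which goes back to van der Hoeven \cite{vdH}.

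\begin{fact}
If $\nu$ is strongly linear and contracting and $S\subseteq\Omega$ is Noetherian, then $(\nu^n(\one_q))_{(n,q)\in\N\times S}$ is summable.
\end{fact}

The letter $M$ denotes a partially ordered monoid, written additively but not necessarily commutative, in which $m<m'$ implies $m+r<m'+r$ and $r+m<r+m'$. If $S,T\subseteq M$ are Noetherian, then so is $S+T$, and each element of $M$ is the sum of only finitely many pairs in $S\times T$. So for $\Omega=M$, the Cauchy product makes $V$ into an algebra $\A=k(\!(M)\!)$, in which we write $t^m=\one_m$ (see \cite[Section~1]{BKKPS}). We denote by $\Der^+(\A)$ the Lie algebra of strongly linear derivations, and by $\Aut^+(\A)$ the group of automorphisms $\sigma$ such that $\sigma^{\pm1}$ are strongly linear. The subgroup $\oneAut^+(\A)$ consists of those $\sigma$ for which $\sigma-\Id$ is contracting.

\section{Tame maps on spaces of Noetherian series}\label{sec:tame}

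\subsection{Admissible relations}

The \textbf{entries} of a strongly linear map $\phi\colon V\to V$ are the scalars $\phi_{pq}=\phi(\one_q)(p)$. The \textbf{pattern} of a matrix $(\phi_{pq})$ is the set $\{(p,q):\phi_{pq}\neq0\}$. For $R\subseteq\Omega^2$ and $S\subseteq\Omega$, put $R[S]=\{p:(p,q)\in R\text{ for some }q\in S\}$.

\begin{definition}
A relation $R\subseteq\Omega^2$ is \textbf{admissible} if, for every Noetherian $S$, the set $R[S]$ is Noetherian and each $p\in\Omega$ satisfies $(p,q)\in R$ for only finitely many $q\in S$.
\end{definition}

These are the finitary relations of Ehrhard's finiteness spaces \cite{Ehr}, which were applied to generalised power series in \cite{BCJS}. Subsets, finite unions and composites of admissible relations are admissible.

\begin{lemma}\label{lem:matrix}
A matrix is that of a strongly linear map $\phi$ if and only if its pattern is admissible. In that case $\phi(a)(p)=\sum_q\phi_{pq}\,a(q)$, and this sum is finite.
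\end{lemma}

\begin{proof}
Admissibility says that the columns indexed by any Noetherian set form a summable family. So it is necessary, and the formula follows from $a=\sum_q a(q)\one_q$. Conversely, let the pattern $R$ be admissible and define $\phi$ by the formula. Let $(a_i)$ be summable and $S=\bigcup_i\supp a_i$. Each $\phi(a_i)$ is supported in $R[S]$. For a given $p$, only finitely many pairs $(q,i)$ have $\phi_{pq}a_i(q)\neq0$. So $(\phi(a_i))$ is summable, with sum $\phi(\sum_i a_i)$.
\end{proof}

\subsection{A functional calculus}

\begin{definition}\label{def:tame}
A strongly linear map $\phi\colon V\to V$ is \textbf{tame} if the union $R_\phi$ of the patterns of the iterates $\phi^n$, $n\in\N$, is admissible.
\end{definition}

Let $\phi$ be tame. For $p\in\Omega$ and Noetherian $S$, consider the ideal
\[
I(p,S)=\{P\in k[X]:(PQ)(\phi)(a)(p)=0\text{ for all }Q\in k[X]\text{ and }a\in k^S\},
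\]
where $k^S$ is the space of series supported in $S$. We write $I(p,q)$ for $I(p,\{q\})$.

\begin{lemma}\label{lem:ideal}
The ideal $I(p,S)$ is non-zero. It is the intersection of the finitely many ideals $I(p,q)$ with $q\in S$ and $(p,q)\in R_\phi$.
\end{lemma}

\begin{proof}
The set $T=R_\phi[S]$ is Noetherian. On $k^T$, all the linear forms $b\mapsto\phi^n(b)(p)$ depend only on the finitely many coordinates $q\in T$ with $(p,q)\in R_\phi$. They are therefore linearly dependent, so some $P\neq0$ has $P(\phi)(b)(p)=0$ for all $b\in k^T$. Taking $b=Q(\phi)(a)$ gives $P\in I(p,S)$. The second assertion follows from Lemma~\ref{lem:matrix}.
\end{proof}

Let $\Lambda\subseteq k$ be non-empty. A \textbf{$\Lambda$-polynomial} is a finite product of factors $X-\lambda$ with $\lambda\in\Lambda$. We embed $k[X]$ in
\[
\OO_\Lambda=\prod_{\lambda\in\Lambda}k[\![X-\lambda]\!].
\]
For each $\Lambda$-polynomial $P$ we have $\OO_\Lambda/(P)=k[X]/(P)$. This defines $f(Z)$ whenever $f\in\OO_\Lambda$ and $Z$ is an element of an algebra with $P(Z)=0$. We write $f(\lambda)$ for the constant term of the component $f_\lambda$. If $f(\Lambda)\subseteq\Lambda'$ and $g\in\OO_{\Lambda'}$, then $g\circ f\in\OO_\Lambda$ is the element with components $g_{f(\lambda)}(f_\lambda)$.

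\begin{definition}
A tame map $\phi$ has \textbf{spectrum in $\Lambda$} if each $I(p,q)$ contains a $\Lambda$-polynomial. For $f\in\OO_\Lambda$ we then put
\[
f(\phi)_{pq}=Q(\phi)_{pq},
\]
where $Q$ is any polynomial congruent to $f$ modulo a $\Lambda$-polynomial in $I(p,q)$.
\end{definition}

This does not depend on $Q$. The pattern of $f(\phi)$ lies in $R_\phi$, so $f(\phi)$ is strongly linear. By Lemma~\ref{lem:ideal}, each $I(p,S)$ contains a $\Lambda$-polynomial $P$, and for any such $P$,
\begin{equation}\label{eq:approx}
f\equiv Q\pmod P\quad\Longrightarrow\quad f(\phi)(a)(p)=Q(\phi)(a)(p)\quad\text{for all }a\in k^S.
\end{equation}

\begin{proposition}\label{prop:calculus}
Let $\phi$ be tame with spectrum in $\Lambda$, and let $f\in\OO_\Lambda$.
\begin{enumerate}[(i)]
\item The map $f\mapsto f(\phi)$ is a morphism of algebras.
\item A strongly linear map that commutes with $\phi$ commutes with $f(\phi)$.
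\item If $u^{\pm1}$ are strongly linear, then $u\phi u^{-1}$ is tame with spectrum in $\Lambda$, and $f(u\phi u^{-1})=uf(\phi)u^{-1}$.
\item If $f(\Lambda)\subseteq\Lambda'$, then $f(\phi)$ is tame with spectrum in $\Lambda'$, and $g(f(\phi))=(g\circ f)(\phi)$ for all $g\in\OO_{\Lambda'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p,q$ and strongly linear maps $u,u'$. The $(p,q)$-entries of $f(\phi)g(\phi)$ and of $uf(\phi)u'$ are sums over finite sets of indices that do not depend on $f,g\in\OO_\Lambda$. So there is a $\Lambda$-polynomial $P\in I(p,q)$ such that these entries depend only on the classes of $f$ and $g$ modulo $P$. This reduces (i) and (ii) to the case of polynomials, where they are clear. In (iii), tameness holds because composites of admissible relations are admissible. Taking $u'=u^{-1}$, we see that $P$ lies in the ideal $I(p,q)$ of $u\phi u^{-1}$, and the formula again reduces to polynomials.

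In (iv), the iterates of $f(\phi)$ are the maps $(f^n)(\phi)$, whose patterns lie in $R_\phi$. Let $P=\prod_i(X-\lambda_i)\in I(p,q)$ and put $P'=\prod_i(X-f(\lambda_i))$. Since $X-\lambda_i$ divides $f-f(\lambda_i)$ in $\OO_\Lambda$, the polynomial $P$ divides $P'\circ f$. So $P'$ lies in the ideal $I(p,q)$ of $f(\phi)$. If $g\equiv Q$ modulo $P'$, then $g\circ f\equiv Q\circ f$ modulo $P$, and both sides of the formula have $(p,q)$-entry $Q(f(\phi))_{pq}$.
\end{proof}

\begin{example}
By the Fact, a contracting map $\nu$ is tame with spectrum in $\{0\}$, and $f(\nu)$ is the usual formal sum for $f\in k[\![X]\!]$. If the ordering on $\Omega$ is trivial, then the Noetherian sets are the finite sets, and tame means locally finite. If $M=\N^d$ with the product ordering, then $\A=k[\![x_1,\dots,x_d]\!]$, and every derivation preserving the maximal ideal is tame.
\end{example}

\subsection{Non-expanding maps}

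A strongly linear map $\phi$ is \textbf{non-expanding} if $\phi_{pq}\neq0$ implies $p\geqslant q$.

\begin{proposition}\label{prop:nonexp}
The patterns of finitely many non-expanding maps lie in a common admissible relation $R\subseteq\{(p,q):p\geqslant q\}$ which is reflexive and transitive. For $(p,q)\in R$, the interval
\[
J=\{r:(p,r)\in R\text{ and }(r,q)\in R\}
\]
is finite, and the restriction $\phi\mapsto\phi|_J$ to the entries in $J\times J$ is multiplicative on maps with pattern in $R$.

In particular, a non-expanding map $\phi$ with diagonal entries in $\Lambda$ is tame with spectrum in $\Lambda$. For $f\in\OO_\Lambda$, the map $f(\phi)$ is non-expanding, $f(\phi)_{pp}=f(\phi_{pp})$, and $f(\phi)|_J=f(\phi|_J)$.
\end{proposition}

\begin{proof}
Let $\nu$ be the matrix with entry $1$ at each off-diagonal pair in one of the given patterns, and $0$ elsewhere. It defines a contracting strongly linear map. The entries of $\nu^n$ count paths of length $n$. As $k$ has characteristic $0$, the relation $R=R_\nu$ is the reflexive and transitive closure of the pattern of $\nu$. It is admissible by the Fact.

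The set $J$ is finite because it is a subset of the Noetherian set $R[\{q\}]$ all of whose elements are related to $p$. If $r,r'\in J$ and $(r,s),(s,r')\in R$, then $s\in J$. So restriction is multiplicative.

For a single map $\phi$ we get $R_\phi\subseteq R$, so $\phi$ is tame. The finite matrix $\phi|_J$ is triangular, so its characteristic polynomial is a $\Lambda$-polynomial. By the Cayley--Hamilton theorem it lies in $I(r,r')$ for all $r,r'\in J$. The remaining assertions follow.
\end{proof}

\section{Derivations and automorphisms}\label{sec:der}

\subsection{Exponential and logarithm}

Let $\Lambda$ be a subgroup of $(k,+)$ and let $e\colon\Lambda\to k^\times$ be a group morphism. Define $E\in\OO_\Lambda$ and, when $e$ is injective, $L\in\OO_{e(\Lambda)}$ by
\[
E_\lambda=e(\lambda)\sum_{n\geqslant0}\frac{(X-\lambda)^n}{n!},\qquad
L_{e(\lambda)}=\lambda+\sum_{n\geqslant1}\frac{(-1)^{n+1}}{n}\Big(\frac{X}{e(\lambda)}-1\Big)^n .
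\]
Then $L\circ E=X$ and $E\circ L=X$.

For a $\Lambda$-polynomial $P$, the algebra $C_P=k[X,Y]/(P(X),P(Y))$ is a product of local algebras indexed by the pairs $(\lambda,\mu)$ of roots of $P$. In the factor of index $(\lambda,\mu)$, the elements $X-\lambda$ and $Y-\mu$ are nilpotent. Computing in each factor gives the first of the identities
\begin{equation}\label{eq:functional}
E(X+Y)=E(X)E(Y),\qquad L(XY)=L(X)+L(Y).
\end{equation}
The second holds in $C_P$ in the same way when $P$ is an $e(\Lambda)$-polynomial.

\begin{lemma}\label{lem:product}
Let $\phi\colon\A\to\A$ be tame with spectrum in $\Gamma$. Suppose that either $\phi$ is a derivation, $\Gamma$ is an additive group and $Z=X+Y$, or $\phi$ is an automorphism, $\Gamma$ is a multiplicative group and $Z=XY$. For all $a,b\in\A$ and $p\in M$, there are a $\Gamma$-polynomial $P$ and a linear form $B$ on $C_P$ such that, for all $f,g\in\OO_\Gamma$,
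\[
B\big(f(X)g(Y)\big)=\big(f(\phi)(a)\cdot g(\phi)(b)\big)(p)
\quad\text{and}\quad
B\big(f(Z)\big)=f(\phi)(ab)(p).
\]
\end{lemma}

\begin{proof}
Only finitely many pairs $(r,r')\in R_\phi[\supp a]\times R_\phi[\supp b]$ satisfy $r+r'=p$. Choose a $\Gamma$-polynomial $P$ that lies in $I(r,\supp a)$ and in $I(r',\supp b)$ for all of them. By \eqref{eq:approx}, the right-hand side of the first formula is a bilinear function of the classes of $f$ and $g$ modulo $P$. This defines $B$.

For $f=X^n$, the second formula reads
\[
\phi^n(ab)=\sum_i\binom ni\phi^i(a)\,\phi^{n-i}(b)
\qquad\text{or}\qquad
\phi^n(ab)=\phi^n(a)\,\phi^n(b)
\]
at $p$. So it holds for all polynomials. As $\Gamma$ is a group, some $\Gamma$-polynomial annihilates $Z$ in $C_P$, and we may take it in $I(p,\supp ab)$. Replacing $f$ by a polynomial congruent to it modulo this one changes neither side.
\end{proof}

\begin{theorem}\label{th:main}
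Let $\A=k(\!(M)\!)$ be any algebra of Noetherian series. If $\partial\in\Der^+(\A)$ is tame with spectrum in $\Lambda$, then $\Exp\partial:=E(\partial)$ lies in $\Aut^+(\A)$ and is tame with spectrum in $e(\Lambda)$. For $n\in\Z$ and $u\in\Aut^+(\A)$ we have
\[
\Exp(n\partial)=(\Exp\partial)^n\quad\text{and}\quad\Exp(u\partial u^{-1})=u(\Exp\partial)u^{-1}.
\]
If $e$ is injective, then $\Exp$ is a bijection from the tame elements of $\Der^+(\A)$ with spectrum in $\Lambda$ onto the tame elements of $\Aut^+(\A)$ with spectrum in $e(\Lambda)$. Its inverse is $\Log\sigma:=L(\sigma)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:product} and \eqref{eq:functional} give
\[
E(\partial)(ab)(p)=B(E(X+Y))=B(E(X)E(Y))=\big(E(\partial)(a)\cdot E(\partial)(b)\big)(p).
\]
So $E(\partial)$ is multiplicative. It has a strongly linear inverse because $E$ is a unit of $\OO_\Lambda$. The assertion on the spectrum and the two formulas follow from Proposition~\ref{prop:calculus}, since $E\circ(nX)=E^n$.

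Now let $e$ be injective and let $\sigma$ be a tame automorphism with spectrum in $e(\Lambda)$. In the same way,
\[
L(\sigma)(ab)(p)=B(L(XY))=B(L(X)+L(Y))=\big(L(\sigma)(a)\cdot b+a\cdot L(\sigma)(b)\big)(p).
\]
So $L(\sigma)$ is a derivation. By Proposition~\ref{prop:calculus}(iv), it is tame with spectrum in $\Lambda$, and $\Exp$ and $\Log$ are mutually inverse.
\end{proof}

\subsection{Flows}

\textbf{In this subsection, $k$ is $\R$ or $\C$.} Let $\partial\in\Der^+(\A)$ be tame and let $c\in\R$. By Lemma~\ref{lem:ideal}, each sequence $((\partial^n)_{pq})_n$ satisfies a linear recurrence, so we may define
\[
\exp(c\partial)_{pq}=\sum_{n\geqslant0}\frac{c^n}{n!}(\partial^n)_{pq}.
\]
If $k=\C$, this is $\Exp(c\partial)$ for $\Lambda=\C$ and the usual exponential $e$, because $\sum_n c^nX^n/n!$ converges to the class of $E\circ(cX)$ in each algebra $\C[X]/(P)$. So $c\mapsto\exp(c\partial)$ is a group morphism $\R\to\Aut^+(\A)$. The same holds for $k=\R$, by extension of scalars.

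Call $U\subseteq M$ \textbf{sparse} if it meets each Noetherian set in a finite set. A function $\ell\colon M\to k$ with sparse support defines a linear form $\ell(a)=\sum_p\ell(p)a(p)$. These are the strongly linear forms on $\A$.

\begin{definition}
A \textbf{flow} on $\A$ is a group morphism $\R\to\Aut^+(\A)$, $c\mapsto\sigma_c$, such that $c\mapsto\ell(\sigma_c(a))$ is continuous for all $a\in\A$ and all such $\ell$.
\end{definition}

\begin{theorem}\label{th:flows}
The map $\partial\mapsto(\exp(c\partial))_{c\in\R}$ is a bijection from the tame elements of $\Der^+(\A)$ onto the flows on $\A$.
\end{theorem}

\begin{proof}
If $\partial$ is tame, then $\ell(\exp(c\partial)(a))$ is a fixed finite linear combination of entries of $\exp(c\partial)$, so it is continuous in $c$. We recover $\partial$ by differentiating the entries at $0$. It remains to show that every flow $(\sigma_c)$ is of this form.

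\emph{Step 1. For $N>0$, the union $R_N$ of the patterns of the $\sigma_c$ with $|c|\leqslant N$ is admissible.} The range of a bad sequence is sparse, and so is a singleton. So if $R_N$ is not admissible, there are a countable sparse set $U$ and a countable Noetherian set $S$ such that $R_N\cap(U\times S)$ is infinite.

Each $\sigma_c$ has only finitely many non-zero entries in $U\times S$. Hence $\beta_c(\ell,a)=\ell(\sigma_c(a))$ is continuous on the completely metrisable space $k^U\times k^S$. By the continuity of the flow, this space is the union of the closed sets
\[
\{(\ell,a):|\beta_c(\ell,a)|\leqslant n\text{ whenever }|c|\leqslant N\},\qquad n\in\N.
\]
By Baire's theorem, one of them contains a product $W\times W'$ of non-empty open sets that restrict only the coordinates in finite sets $U_0\subseteq U$ and $S_0\subseteq S$. Let $p\in U\setminus U_0$ and $|c|\leqslant N$. For $(\ell,a)\in W\times W'$, the function $z\mapsto\beta_c(\ell+z\one_p,a)$ is bounded on $k$. So $\beta_c(\one_p,a)=0$ for all $a\in W'$, and hence for all $a\in k^S$. Likewise $\beta_c(\ell,\one_q)=0$ for all $q\in S\setminus S_0$ and $\ell\in k^U$. Thus $R_N\cap(U\times S)\subseteq U_0\times S_0$, a contradiction.

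\emph{Step 2. Each entry $f(c)=(\sigma_c)_{pq}$ is an exponential polynomial.} We use the classical smoothing argument for Levi-Civita's functional equation. By Step~1 there is a finite set $F$ with
\begin{equation}\label{eq:LC}
f(c+s)=\sum_{r\in F}(\sigma_c)_{pr}(\sigma_s)_{rq}\qquad(|c|,|s|\leqslant N).
\end{equation}
For smooth $\theta$ with compact support in $(-N,N)$, put $f_\theta(c)=\int f(c+s)\theta(s)\,ds$. By \eqref{eq:LC}, the restrictions of the $f_\theta$ to $[-N,N]$ span a finite-dimensional space. This space is closed under differentiation, since $f_\theta'=-f_{\theta'}$, so it consists of exponential polynomials. It is also closed under uniform limits, so it contains the restriction of $f$. As $N$ is arbitrary, $f$ is an exponential polynomial on $\R$.

\emph{Step 3. The generator.} An entry that vanishes on $[-1,1]$ vanishes identically, so all the $\sigma_c$ have pattern in $R_1$. Let $\partial$ be the entrywise derivative of $\sigma_c$ at $0$. Its pattern lies in $R_1$, so it is strongly linear. Differentiating \eqref{eq:LC} at $s=0$ gives $\frac{d}{dc}\sigma_c=\sigma_c\partial$. By induction, $\partial^n$ is the $n$-th entrywise derivative of $\sigma_c$ at $0$. So the pattern of $\partial^n$ lies in $R_1$, and $\partial$ is tame. Taylor's formula gives $\sigma_c=\exp(c\partial)$. Finally, each coefficient of the identity $\sigma_c(ab)=\sigma_c(a)\sigma_c(b)$ involves a fixed finite set of entries. Differentiating it at $0$ gives the Leibniz rule.
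\end{proof}

\subsection{The Der-Aut correspondence for non-expanding maps}

We return to arbitrary $k$, $\Lambda$ and $e$. Let $\Der^+_{\preceq}(\A)$ be the Lie algebra of non-expanding elements of $\Der^+(\A)$, and let $\Der^+_{\preceq,\Lambda}(\A)$ consist of those with diagonal entries in $\Lambda$. Let $\Aut^+_{\preceq,e(\Lambda)}(\A)$ be the set of non-expanding elements of $\Aut^+(\A)$ with diagonal entries in $e(\Lambda)$. It is a group, by Proposition~\ref{prop:nonexp} applied to $f=X^{-1}$.

For such $\partial$ and $\sigma$, put $\alpha_\partial(m)=\partial_{mm}$ and $\chi_\sigma(m)=\sigma_{mm}$. Comparing the coefficients of $t^{m+m'}$ in the product rules shows that $\alpha_\partial\colon M\to(k,+)$ and $\chi_\sigma\colon M\to k^\times$ are morphisms. Conversely, such morphisms define a diagonal derivation $d_\alpha\colon t^m\mapsto\alpha(m)t^m$ and a diagonal automorphism $\Psi_\chi\colon t^m\mapsto\chi(m)t^m$.

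The next lemma adapts the Poincar\'e--Dulac normal form (see \cite{IY}). No transfinite induction is needed, because the intervals of Proposition~\ref{prop:nonexp} are finite.

\begin{lemma}\label{lem:normal}
Let $\partial\in\Der^+_\preceq(\A)$ and $\alpha=\alpha_\partial$. There is a $u\in\oneAut^+(\A)$ such that $u\partial u^{-1}=d_\alpha+\nu$, where $\nu$ is a contracting derivation commuting with $d_\alpha$.
\end{lemma}

\begin{proof}
Put $d=d_\alpha$ and take $R$ for $\partial$ as in Proposition~\ref{prop:nonexp}. Let $N_j$ be the space of maps whose $(p,q)$-entry vanishes unless $q$ is joined to $p$ by a strictly increasing $R$-chain with at least $j$ steps. Then $N_iN_j\subseteq N_{i+j}$, and any given entry vanishes on $N_j$ for large $j$. Note that $[d,\phi]_{pq}=(\alpha(p)-\alpha(q))\phi_{pq}$.

Put $\nu_1=\partial-d$. Suppose that $\nu_j\in N_1$ is a derivation with $[d,\nu_j]\in N_j$. Define $w_j\in N_j$ by
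\[
(w_j)_{pq}=\frac{(\nu_j)_{pq}}{\alpha(p)-\alpha(q)}\ \text{ if }\alpha(p)\neq\alpha(q),\qquad (w_j)_{pq}=0\ \text{ otherwise}.
\]
The number $\alpha(p)-\alpha(q)$ does not change when the same element is added to $p$ and $q$, on the left or on the right. So $w_j$ inherits the Leibniz rule on monomials from $\nu_j$, and it is a derivation by strong linearity. Define $\nu_{j+1}$ by
\[
\exp(w_j)(d+\nu_j)\exp(-w_j)=d+\nu_{j+1}.
\]
Modulo $N_{j+1}$, the derivation $\nu_{j+1}$ equals $\nu_j-[d,w_j]$, which commutes with $d$. So $[d,\nu_{j+1}]\in N_{j+1}$.

Each entry of $\exp(w_j)\cdots\exp(w_1)$ and of $\nu_j$ is eventually constant. Let $u$ and $\nu$ be the limits. All patterns lie in $R$, so each coefficient of the identities $u(ab)=u(a)u(b)$, $u\partial=(d+\nu)u$ and $[d,\nu]=0$ involves finitely many entries. Hence these identities hold in the limit. Since $u-\Id$ is contracting, $u$ has a strongly linear inverse.
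\end{proof}

\begin{theorem}\label{th:nonexp}
The map $\Exp$ sends $\Der^+_{\preceq,\Lambda}(\A)$ to the group $\Aut^+_{\preceq,e(\Lambda)}(\A)$, bijectively if $e$ is injective. It is the only map between these sets such that
\begin{enumerate}[(a)]
\item $\Exp d_\alpha=\Psi_{e\circ\alpha}$, and $\Exp\nu=\sum_n\nu^n/n!$ for contracting $\nu$;
\item $\Exp(\partial+\partial')=\Exp\partial\circ\Exp\partial'$ whenever $[\partial,\partial']=0$;
\item $\Exp(u\partial u^{-1})=u(\Exp\partial)u^{-1}$ for all $u\in\oneAut^+(\A)$.
\end{enumerate}
For arbitrary $e$, an element $\sigma$ of the group lies in the image if and only if it commutes with some $\partial\in\Der^+_{\preceq,\Lambda}(\A)$ such that $e\circ\alpha_\partial=\chi_\sigma$.
\end{theorem}

\begin{proof}
The first assertion, (a) and (c) follow from Theorem~\ref{th:main} and Proposition~\ref{prop:nonexp}. For (b), apply that proposition to $\partial$ and $\partial'$ together. On each interval $J$ they restrict to commuting matrices annihilated by a $\Lambda$-polynomial, and \eqref{eq:functional} applies. Uniqueness follows from Lemma~\ref{lem:normal}.

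If $\sigma=\Exp\partial$, then $\partial$ has the stated properties. Conversely, given such a $\partial$, the automorphism $\sigma\circ\Exp(-\partial)$ has diagonal entries $1$ and commutes with $\partial$. By the case $\Lambda=\{0\}$ and Proposition~\ref{prop:calculus}(ii), it equals $\Exp\nu$ for a contracting derivation $\nu$ commuting with $\partial$. So $\sigma=\Exp(\nu+\partial)$ by (b).
\end{proof}

\begin{corollary}\label{cor:roots}
If $\Lambda$ is divisible and $e$ is injective, then each element of $\Aut^+_{\preceq,e(\Lambda)}(\A)$ has a unique $n$-th root in this group, for each $n>0$.\qed
\end{corollary}

\begin{example}
The injectivity of $e$ matters even for surjectivity. Take $\A=\C(\!(t)\!)$ with the usual exponential, and the classical example $\sigma(t)=-t+t^3$. If $\sigma=\Exp\partial$, then $\alpha_\partial$ is injective on $\Z$, so $\nu=0$ in Lemma~\ref{lem:normal}. Then $\sigma$ is conjugate to the involution $t\mapsto-t$, whereas $\sigma^2(t)=t-2t^3+\cdots$.
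\end{example}

In \cite{BKKPS}, the group law is carried to the contracting derivations by the Baker--Campbell--Hausdorff series. Over $\R$, it is carried to all of $\Der^+_\preceq(\A)$ by the analytic continuation of that series.

\begin{proposition}
Let $k=\Lambda=\R$ with the usual exponential, and let $\partial,\partial'\in\Der^+_\preceq(\A)$. Each entry of $\Log(\Exp(c\partial)\circ\Exp(c\partial'))$ is an analytic function of $c\in\R$. Its Taylor series at $0$ is the corresponding entry of the Baker--Campbell--Hausdorff series $c(\partial+\partial')+\frac{c^2}{2}[\partial,\partial']+\cdots$.
\end{proposition}

\begin{proof}
On an interval $J$ for $\partial$ and $\partial'$, the map restricts to the principal logarithm of $\exp(c\partial|_J)\exp(c\partial'|_J)$. This finite matrix is triangular with positive diagonal, and the principal logarithm is analytic near such matrices. Near $c=0$, the classical formula for matrices applies.
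\end{proof}

\section{Application to Hahn fields}\label{sec:hahn}

\textbf{In this section, $G$ is a linearly ordered abelian group and $\K=k(\!(G)\!)$}, with valuation $v(a)=\min\supp a$. We write $\IntAut^+(\K)$ for the group of \textbf{internal} automorphisms, that is, of those $\sigma\in\Aut^+(\K)$ with $v\circ\sigma=v$.

\subsection{The full correspondence}

Let $\sigma\in\Aut^+(\K)$. We have $v(a)>0$ if and only if $(a^n)_{n\in\N}$ is summable, so $\sigma$ preserves this condition. Writing $a=ct^g(1+\varepsilon)$ with $v(\varepsilon)>0$, we get $v(\sigma(a))=\mu_\sigma(v(a))$, where $\mu_\sigma(g)=v(\sigma(t^g))$. So $\sigma\mapsto\mu_\sigma$ is a morphism to the group $\oAut(G)$ of order preserving automorphisms of $G$, with kernel $\IntAut^+(\K)$.

\begin{proposition}\label{prop:hahn-tame}
A derivation in $\Der^+(\K)$ is tame if and only if it is non-expanding. An automorphism in $\Aut^+(\K)$ is tame if and only if it is internal.
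\end{proposition}

\begin{proof}
Both ``if'' directions follow from Proposition~\ref{prop:nonexp}. Let $\partial$ be a tame derivation. We regard $\Phi(a)=\sum_n\partial^n(a)z^n/n!$ as a series in $t$ with coefficients in $k[\![z]\!]$. Its support lies in $R_\partial[\supp a]$, so it is well-ordered. By the Leibniz rule, $\Phi\colon\K\to k[\![z]\!](\!(G)\!)$ is a ring morphism. Since $k[\![z]\!]$ is a domain, $v(\Phi(t^g))+v(\Phi(t^{-g}))=0$. Setting $z=0$ shows that $v(\Phi(t^{\pm g}))\leqslant\pm g$. So $v(\Phi(t^g))=g$, and in particular $v(\partial(t^g))\geqslant g$.

If $\sigma$ is not internal, then $\mu_\sigma(g)<g$ for some $g$. The sequence $v(\sigma^n(t^g))=\mu_\sigma^n(g)$ is strictly decreasing, so $\sigma$ is not tame.
\end{proof}

When $k$ is ordered, we order $\K$ by the sign of the leading coefficient.

\begin{theorem}\label{th:hahn}
Let $k$ be an ordered field with an isomorphism $e\colon(k,+)\to(k^{>0},\cdot)$.
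\begin{enumerate}[(i)]
\item The map $\Exp$ is a bijection from $\Der^+_\preceq(\K)$ onto the group of order preserving elements of $\IntAut^+(\K)$. This group is uniquely divisible, and it is all of $\IntAut^+(\K)$ if $G$ is $2$-divisible.
\item Let $k=\R$ with the usual exponential. The group morphisms $\R\to\Aut^+(\K)$ with continuous entries are exactly the maps $c\mapsto\Exp(c\partial)$ with $\partial\in\Der^+_\preceq(\K)$. So each order preserving internal automorphism is the value at $1$ of exactly one of them, and no other automorphism is such a value.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A non-expanding automorphism has $\mu_\sigma(\pm g)\geqslant\pm g$ for all $g$, so it is internal. An internal automorphism $\sigma$ preserves the ordering if and only if $\chi_\sigma>0$. This is automatic if $G$ is $2$-divisible, as $\chi_\sigma(g)=\chi_\sigma(g/2)^2$. Now apply Theorem~\ref{th:nonexp} and Corollary~\ref{cor:roots} with $\Lambda=k$.

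(ii) The maps $c\mapsto\Exp(c\partial)$ are flows. Conversely, let $(\sigma_c)$ have continuous entries and let $g\in G$. For small $c$, the diagonal entries of $\sigma_c$ at $g$ and at $-g$ are non-zero. So $\mu_{\sigma_c}(\pm g)\leqslant\pm g$, that is, $\mu_{\sigma_c}(g)=g$. The numbers $c$ with this property form a subgroup of $\R$, so all $c$ have it. Thus $\sigma_c$ is internal, and it preserves the ordering because $\sigma_c=\sigma_{c/2}^2$. Put $\partial=\Log\sigma_1$. By uniqueness of roots, $\sigma_c=\Exp(c\partial)$ for all rational $c$. By continuity this holds for all real $c$.
\end{proof}

\subsection{The left factor}

The appendix of \cite{BKKPS} asks when there is a Lie algebra $\mathbf D\subseteq\Der^+(\K)$ which corresponds bijectively to $\oAut(G)$ and is such that $\Der^+_\preceq(\K)$ is an ideal of $\mathbf D+\Der^+_\preceq(\K)$. This would complete the semidirect decomposition on the side of derivations. Theorem~\ref{th:hahn}(ii) already rules out a correspondence by integration over $\R$. The following obstruction applies over every $k$, however the correspondence is defined.

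\begin{theorem}\label{th:left}
The Lie algebra $\Der^+_\preceq(\K)$ is its own normaliser in $\Der^+(\K)$. So any $\mathbf D$ as above is contained in $\Der^+_\preceq(\K)$. In particular, $\mathbf D$ can be chosen with $\mathbf D\cap\Der^+_\preceq(\K)=0$ if and only if $\oAut(G)$ is trivial.
\end{theorem}

\begin{proof}
Let $\partial\in\Der^+(\K)$ have $\partial_{pq}\neq0$ for some $p<q$. As $G$ is torsion-free, there is a morphism $\alpha\colon G\to\Q$ with $\alpha(p-q)=1$. Then $[d_\alpha,\partial]_{pq}=\partial_{pq}\neq0$, so $[d_\alpha,\partial]\notin\Der^+_\preceq(\K)$. For the last assertion, note that the condition on the intersection forces $\mathbf D=0$.
\end{proof}

\subsection{Automorphisms that are not strongly linear}

Let $\oneAut(\K)$ be the group of all automorphisms $\sigma$ of $\K$ with $v(\sigma(a)-a)>v(a)$ for all $a\neq0$. If $G$ is cyclic, then these are continuous, hence strongly linear. In general, one might hope that some other summation method extends the correspondence to $\oneAut(\K)$ and all derivations that raise valuations. Any such exponential should satisfy $\Exp(n\partial)=(\Exp\partial)^n$, and then $\oneAut(\K)$ would be divisible.

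\begin{theorem}\label{th:noroot}
Suppose that $G$ is non-archimedean, and let $n\geqslant2$. Then some $\sigma\in\oneAut(\K)$ has no $n$-th root in $\oneAut(\K)$.
\end{theorem}

We use the fixed point theorem of Prie\ss-Crampe \cite{PC}: a strictly contracting self-map of a spherically complete ultrametric space has a unique fixed point. As $\K$ is spherically complete, applying it to the maps $z\mapsto b-\phi(z)$ gives:
\begin{equation}\label{eq:fixed}
\text{if $\phi$ is additive and $v(\phi(a))>v(a)$ for all $a\neq0$, then $\Id+\phi$ is bijective.}
\end{equation}

The idea of the proof is that $\sigma-\Id$ has the same image as $\tau-\Id$ for any root $\tau$ of $\sigma$. We perturb the shift $x\mapsto x+1$ so that this image misses $\frac{1}{x+1/n}-\frac1x$.

\begin{proof}[Proof of Theorem~\ref{th:noroot}]
Choose $\delta>0$ and $h$ in $G$ with $h>j\delta$ for all $j\in\N$. Let $H$ be the convex subgroup generated by $\delta$, so that $h>H$. Choose a morphism $\alpha\colon G\to\Q$ with $\alpha(\delta)=-1$ and $\alpha(h)=0$. Put
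\[
x=t^{-\delta},\quad T=\exp(t^\delta d_\alpha),\quad C=k(\!(\ker\alpha)\!),\quad F=k(\!(H)\!),\quad C_0=C\cap F.
\]
Then $T\in\oneAut^+(\K)$ fixes $C$ pointwise, and $T(x)=x+1$. The element $x$ is transcendental over $C_0$, since its powers have exponents in distinct cosets of $\ker\alpha$.

\emph{Step 1. A transcendental series.} Put
\[
f=\frac1{x+1/n}-\frac1x\in x^{-2}k[\![x^{-1}]\!].
\]
As $(T-\Id)(x^{-j})=-jx^{-j-1}+\cdots$, there is a $y\in k[\![x^{-1}]\!]\subseteq F$ with $T(y)=y+f$. We check by a standard argument of difference algebra that $y$ is transcendental over $C_0(x)$. Otherwise, let $Y^m+a_1Y^{m-1}+\cdots$ be its minimal polynomial. Applying $T$ and comparing with it gives $mf+T(a_1)=a_1$. So $f=T(b)-b$ for some $b\in C_0(x)$. The residues of $T(b)-b$ at the points of $\Z$ add up to $0$, whereas those of $f$ add up to $-1$. This is a contradiction.

\emph{Step 2. The perturbation.} By Step~1, and since the characteristic is $0$, there is a derivation $D_0$ of $F$ that vanishes on $C_0(x)$ and has $D_0(y)=1/x$. For $g\in H$, some positive power of $t^g$ lies in $C_0(x)$, because $\alpha(g)\in\Q$. So $D_0(t^g)=0$.

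Write each $a\in\K$ as $\sum_\gamma a_\gamma t^\gamma$, where $\gamma$ ranges over representatives of $G/H$ and $a_\gamma\in F$. Since $H$ is convex, such a sum defines an element of $\K$ exactly when the cosets with $a_\gamma\neq0$ form a well-ordered subset of $G/H$. Put
\[
D(a)=\sum_\gamma D_0(a_\gamma)t^\gamma .
\]
As $D_0$ vanishes on monomials, this does not depend on the representatives. Each $(ab)_\gamma$ is a finite sum of terms $a_{\gamma'}b_{\gamma''}t^{\gamma'+\gamma''-\gamma}$, so $D$ is a derivation. Choosing representatives in $\ker\alpha$ whenever possible shows that $D$ vanishes on $C$. Define
\[
\rho(a)=\sum_{j\geqslant0}\frac{t^{jh}D^j(a)}{j!}.
\]
If $W\subseteq G/H$ is the image of $\supp a$, then the $j$-th term is supported on the cosets in $W+jh$. Since $h>H$, the union of these sets of cosets is well-ordered, and each coset lies in only finitely many of them. So the family is summable, and
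\begin{equation}\label{eq:rho}
v(\rho(a)-a)>v(a)+\delta\qquad(a\neq0).
\end{equation}
By the Leibniz rule, $\rho$ is multiplicative, and by \eqref{eq:fixed} it is bijective. It fixes $C$ and $x$. As $D^2(y)=0$, we have $\rho(y)=y+t^{h+\delta}$. So $\sigma=\rho\circ T$ lies in $\oneAut(\K)$, fixes $C$, and satisfies
\begin{equation}\label{eq:sigma}
\sigma(x)=x+1,\qquad\sigma(y)-y=f+t^{h+\delta}.
\end{equation}

\emph{Step 3. The series $f$ is not in the image of $\sigma-\Id$.} Write $z\in\K$ as $z'+z''$, with $z'\in C$ and $\supp z''$ disjoint from $\ker\alpha$. Then
\[
\sigma(z)-z=(T(z'')-z'')+(\rho-\Id)(T(z'')).
\]
If $z''\neq0$, the first term has valuation $v(z'')+\delta$, because $\alpha(v(z''))\neq0$. The second has larger valuation by \eqref{eq:rho}. So no element of the image of $\sigma-\Id$ has valuation in $\ker\alpha+\delta$. In particular $t^{h+\delta}$ is not in the image. By \eqref{eq:sigma}, neither is $f$.

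\emph{Step 4. Conclusion.} Suppose that $\tau\in\oneAut(\K)$ satisfies $\tau^n=\sigma$. By \eqref{eq:fixed}, the map $N=\Id+\tau+\cdots+\tau^{n-1}$ is bijective. We have $N(\tau-\Id)=(\tau-\Id)N=\sigma-\Id$. So $N(\tau(x)-x)=1=N(1/n)$, whence $\tau(x)=x+1/n$. For $z=N^{-1}(1/x)$ we get
\[
\sigma(z)-z=\tau(1/x)-1/x=f,
\]
contradicting Step~3.
\end{proof}

\begin{remark}
Thus both \cite[Theorem~3.13]{BKKPS} and the divisibility statement \cite[Corollary~3.16]{BKKPS} fail without strong linearity, already for $k(\!(s)\!)(\!(t)\!)$. The proof needs a proper non-trivial convex subgroup of $G$. We leave open whether $\oneAut(\K)$ is uniquely divisible when $G$ is a dense subgroup of $\R$.
\end{remark}

\end{document}
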